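\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\title{Compactness for submodule closed subcategories via linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\newtheorem*{Thm}{Theorem}

\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}

\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{\mathsf{mod}}\nolimits}
\newcommand{\sub}{\operatorname{\mathsf{sub}}\nolimits}
\newcommand{\rej}{\operatorname{rej}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\lto}{\longrightarrow}

\def\a{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\C{{\mathsf C}}
\def\D{{\mathsf D}}
\def\Sc{{\mathsf S}}

\begin{document}

\begin{abstract}
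  An elementary proof is given for the compactness theorem of Krause
  and Prest on submodule closed subcategories over an Artin algebra.
  The argument uses one finite system of linear equations. It extends
  the theorem from subcategories of finite type to all subcategories
  that are cogenerated by a module of finite length.
\end{abstract}

\maketitle

\section{Introduction}

Fix an Artin algebra $A$ and write $\mod A$ for the category of
finitely presented left $A$-modules; these are the modules of finite
length. Subcategories are full and closed under isomorphisms. We
denote by $\Sc(\mod A)$ the set of additive subcategories of $\mod A$
which are submodule closed. Such a subcategory has \emph{finite type}
if its indecomposable objects fall into finitely many isomorphism
classes, and \emph{infinite type} otherwise.

The purpose of this note is a short proof of the following result
\cite[Theorem~4.1]{KP}.

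\begin{Thm}[Krause--Prest]
  Suppose that the intersection $\C$ of a family in $\Sc(\mod A)$ has
  finite type. Then $\C$ is already the intersection of finitely many
  members of the family.
\end{Thm}

It implies Ringel's theorem \cite[Theorem~1]{R} that every element of
$\Sc(\mod A)$ of infinite type contains a minimal one of infinite
type. Ringel's own proof is an inductive construction based on the
Gabriel--Roiter measure. Krause and Prest pass instead to modules of
infinite length. They use the correspondence between definable
subcategories and closed subsets of the Ziegler spectrum, the
quasi-compactness of that space \cite{Z}, and the fact that its points
of finite length are open, which comes from Auslander--Reiten theory.

The proof below needs none of this and stays inside $\mod A$. It has
two steps. Given $M\in\mod A$, we write down a module $T\in\mod A$ and
an element $t\in T$ such that $Y$ is cogenerated by $M$ precisely when
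all morphisms $T\to Y$ annihilate $t$. Then we apply the ascending
chain condition to the submodules of $T$. Apart from chain conditions,
the only tools are the standard duality and the tensor product. Finite
type serves merely to provide a cogenerator $M$ of $\C$, so the
outcome, Theorem~\ref{th:compact}, is more general than the statement
above.

The ingredients are classical. The quotient in Lemma~\ref{le:rej} is
discussed in \cite[\S8]{AF} and also occurs in the proof of
\cite[Proposition~2.2]{KP}. Proposition~\ref{pr:test} is an
application of the equational criterion for the vanishing of a tensor,
whose model theoretic form is due to Herzog \cite{H}; the pair $(T,t)$
is a free realisation of a pp formula in the sense of
\cite[\S1.2]{P}. When the modules cogenerated by $M$ are closed under
extensions, a test module is also provided by a theorem of Smal{\o}
\cite{S}, and this gives a compactness property of functorially finite
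torsion pairs; see \cite[Proposition~2.3]{As}. The contribution of
this note is the observation that a test element reduces the theorem
of Krause and Prest to a chain condition.

\section{From submodules to linear equations}

This section provides a test for a module to be cogenerated by a given
module $M$.

\subsection*{The reject}
For a class $\C\subseteq\mod A$, we write $\sub\C$ for the category of
modules that embed into a finite direct sum of modules from $\C$. Thus
$\sub\C=\C$ when $\C\in\Sc(\mod A)$. The \emph{reject} of $\C$ in a
module $X\in\mod A$ is the submodule
\[\rej_\C X=\{x\in X\mid f(x)=0\text{ for all }f\colon X\to C
\text{ with }C\in\C\}.\]
Observe that $\C\subseteq\D$ implies $\rej_\D X\subseteq\rej_\C X$.
For $\C=\{M\}$ we write $\sub M$ and $\rej_M X$.

\begin{lem}\label{le:rej}
  The module $X/\rej_\C X$ lies in $\sub\C$. Moreover, $X$ lies in
  $\sub\C$ if and only if $\rej_\C X=0$.
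\end{lem}
\begin{proof}
  As $X$ is artinian, $\rej_\C X$ is the intersection of the kernels
  of finitely many morphisms $X\to C_i$ with $C_i\in\C$. These embed
  $X/\rej_\C X$ into $\bigoplus_i C_i$. In particular, $\rej_\C X=0$
  implies $X\in\sub\C$. Conversely, the kernels of the components of
  an embedding $X\to\bigoplus_i C_i$ have zero intersection.
\end{proof}

\subsection*{A test element}
Let $k$ be the centre of $A$, let $E$ be an injective envelope of the
$k$-module $k/\rad k$, and set $D=\Hom_k(-,E)$. We recall two basic
facts; see \cite[\S II.3]{ARS}. The $k$-module $E$ is a cogenerator.
For $M\in\mod A$, the right $A$-module $DM$ is finitely generated over
$k$, and evaluation $M\to DDM$ is an isomorphism.

\begin{prop}\label{pr:test}
  For each $M\in\mod A$ there are $T\in\mod A$ and $t\in T$ such that
  \[\rej_M Y=\{g(t)\mid g\in\Hom_A(T,Y)\}
  \qquad\text{for all }Y\in\mod A.\]
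\end{prop}
\begin{proof}
  Choose elements $x_1,\ldots,x_n$ that generate $DM$ \emph{over $k$}.
  They also generate $DM$ over $A$, so there is an exact sequence of
  right $A$-modules
  \[A^m\xrightarrow{\,(a_{ij})\,}A^n
  \xrightarrow{\,(x_1,\ldots,x_n)\,}DM\lto 0.\]
  Let $T$ be the left $A$-module with generators $t$ and $z_{jl}$
  ($1\le j\le m$, $1\le l\le n$) and relations
  \begin{equation}\label{eq:T}
    \sum_{j=1}^m a_{ij}z_{jl}=\delta_{il}\,t\qquad(1\le i,l\le n).
  \end{equation}

  Now fix $y\in Y$. The adjunction isomorphism
  \[\Hom_A(Y,M)\cong\Hom_A(Y,DDM)\cong D(DM\otimes_A Y)\]
  sends $f$ to the map $x\otimes y'\mapsto x(f(y'))$. We have $f(y)=0$
  if and only if $x_l(f(y))=0$ for all $l$, since the $x_l$ generate
  $DM$ over $k$. As $E$ is a cogenerator, it follows that
  \[y\in\rej_M Y\quad\iff\quad
  x_l\otimes y=0\text{ in }DM\otimes_A Y\text{ for all }l.\]
  Tensoring the presentation of $DM$ with $Y$ gives an exact sequence
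  \[Y^m\xrightarrow{\,(a_{ij})\,}Y^n\lto DM\otimes_A Y\lto 0\]
  in which $(\delta_{il}\,y)_i\in Y^n$ is mapped to $x_l\otimes y$.
  Hence all $x_l\otimes y$ vanish if and only if there are elements
  $y_{jl}\in Y$ with $\sum_j a_{ij}y_{jl}=\delta_{il}\,y$ for all
  $i,l$. By \eqref{eq:T}, this says that some morphism $T\to Y$ sends
  $t$ to $y$.
\end{proof}

\begin{cor}\label{co:test}
  With $M$, $T$ and $t$ as above, every class $\C\subseteq\mod A$
  satisfies
  \[\C\subseteq\sub M\quad\iff\quad t\in\rej_\C T.\]
\end{cor}
\begin{proof}
  By Lemma~\ref{le:rej} and Proposition~\ref{pr:test}, both conditions
  say that $\rej_M Y=0$ for all $Y\in\C$.
\end{proof}

\section{Compactness}

We can now prove the theorem from the introduction, which is part~(2)
of the following statement. By a \emph{finite subintersection} of a
family $(\C_\a)_{\a\in\La}$ we mean a subcategory
$\bigcap_{\a\in\La'}\C_\a$ with $\La'\subseteq\La$ finite. The empty
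intersection is $\mod A$.

\begin{thm}\label{th:compact}
  Consider a family $(\C_\a)_{\a\in\La}$ in $\Sc(\mod A)$ with
  intersection $\C$.
  \begin{enumerate}
  \item If $\C\subseteq\sub M$ for a module $M\in\mod A$, then some
    finite subintersection is contained in $\sub M$.
  \item If $\C$ has finite type, then some finite subintersection
    equals $\C$.
  \end{enumerate}
\end{thm}

The remaining ingredient is that a single module cannot distinguish
$\C$ from a suitable finite subintersection. This requires no
hypothesis on $\C$.

\begin{lem}\label{le:acc}
  For each $X\in\mod A$ there is a finite subintersection $\D$ with
  $\rej_\D X=\rej_\C X$.
\end{lem}
\begin{proof}
  As $X$ is noetherian, we can choose a finite subintersection $\D$
  for which $U=\rej_\D X$ is maximal. For each $\a$, maximality gives
  $\rej_{\D\cap\C_\a}X=U$, and so $X/U\in\C_\a$ by
  Lemma~\ref{le:rej}. Thus $X/U\in\C$, and therefore
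  $\rej_\C X\subseteq U$. The reverse inclusion holds since
  $\C\subseteq\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
  (1) Take $T$ and $t$ from Proposition~\ref{pr:test}, and take $\D$
  from Lemma~\ref{le:acc} with $X=T$. Corollary~\ref{co:test} gives
  first $t\in\rej_\C T=\rej_\D T$ and then $\D\subseteq\sub M$.

  (2) Let $M$ be the direct sum of the indecomposable modules in $\C$,
  one from each isomorphism class. Every module in $\C$ is a finite
  direct sum of copies of these, so $\C=\sub M$. By (1), there is a
  finite subintersection $\D$ with
  $\C\subseteq\D\subseteq\sub M=\C$.
\end{proof}

Minimal subcategories are now obtained from Zorn's lemma, as in
\cite[Corollary~4.3]{KP}. The case $\Sc=\Sc(\mod A)$ of the next
statement is Ringel's theorem.

\begin{cor}
  Suppose that $\Sc\subseteq\Sc(\mod A)$ is closed under
  intersections, and write $\Sc_\infty$ for the set of its members of
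  infinite type. Then each member of $\Sc_\infty$ contains a minimal
  member of $\Sc_\infty$.
\end{cor}
\begin{proof}
  Consider a non-empty chain in $\Sc_\infty$. Every finite
  subintersection contains a member of the chain and so has infinite
  type. By Theorem~\ref{th:compact}, the intersection of the whole
  chain lies in $\Sc_\infty$. Thus Zorn's lemma applies.
\end{proof}

We end with an example. It shows that part~(1) of the theorem covers
proper subcategories of infinite type, and that the hypothesis in
part~(2) cannot simply be omitted.

\begin{exm}
  Let $A$ be the Kronecker algebra over an infinite field $k$, and
  view modules as pairs of linear maps $V\rightrightarrows W$. For
  $\la\in k$, let $R(\la)$ be the module $k\rightrightarrows k$ with
  maps $1$ and $\la$. It is indecomposable, and
  $\Hom_A(R(\la),R(\mu))=0$ for $\la\neq\mu$.

  (1) Let $M$ be the module $k^2\rightrightarrows k$ given by the two
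  coordinate projections. The vector $(1,\la)$ generates a copy of
  $R(\la)$ in $M$. So $\sub M$ has infinite type. It does not contain
  the simple module $k\rightrightarrows 0$.

  (2) The subcategories $\C_\la=\{X\in\mod A\mid\Hom_A(R(\la),X)=0\}$
  belong to $\Sc(\mod A)$. Each finite subintersection contains some
  $R(\mu)$, while $\bigcap_{\la\in k}\C_\la$ contains none.
\end{exm}

\end{document}
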